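\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{conjecture}{Conjecture}[section]
\numberwithin{equation}{section}
\renewcommand{\d}{\,{\rm d}}
\newcommand{\urho}{\underline{\rho}}

\title[Restricted Mean Value Estimates]{Restricted Mean Value Estimates for Real Powers in a Near-Linear Number of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Counting solutions of additive equations of large non-integer degree $\theta$ has so far required on the order of $\theta^2$ variables. We obtain lower bounds of nearly the expected size with $s=\theta^{1+o(1)}$ variables. For every such $\theta$, the equation
\[ c_1\lfloor x_1^\theta\rfloor+\cdots+c_s\lfloor x_s^\theta\rfloor=N \]
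has $\gg N^{s/\theta-1-\theta^{-6}}$ solutions once the first few powers of two occur often enough among the coefficients. For the dense set of exponents with $2^{1/\theta}$ rational, all coefficients may be taken to be $1$. For every non-integer $\theta>3$, we also show that unweighted sums of $s\le\theta$ terms $\lfloor x^\theta\rfloor$ with $X<x\le 2X$ take $X^{s^{1-o(1)}}$ values.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Deshouillers \cite{Des} and Arkhipov and Zhitkov \cite{AZ}, the number $R_{s,\theta}(N)$ of solutions of $\lfloor x_1^\theta\rfloor+\cdots+\lfloor x_s^\theta\rfloor=N$ has been studied through the estimate
\begin{equation}\label{eq:mv}
\int_{-\kappa}^{\kappa}|g(\alpha)|^{2r}\d\alpha\ll\kappa X^{2r-\theta+\epsilon},\qquad g(\alpha)=\sum_{X<x\le 2X}e(\alpha x^\theta),
\end{equation}
where $\theta\notin\mathbb Z$ and $\kappa\ge1$. Poulias \cite{Pou} established \eqref{eq:mv} with about $4\theta^2$ variables, and Bhargava \cite{Bh} with $\theta^2+O(\theta^{3/2})$. The quadratic order is inherited from Vinogradov's Mean Value Theorem \cite{BDG,WNEC}.

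For an integer exponent $k$, one can do much better by restricting the variables and asking only for a lower bound of the expected order. Wooley \cite{W92} did so with $O(k\log k)$ variables, and Chow and Dietmann \cite{CD} have recently reached $O(k)$. Both arguments rest on congruences modulo $k$th powers, which have no counterpart for real exponents. Diminishing ranges do give solubility with $O(\theta\log\theta)$ variables \cite{Des}, but they lose a large power of $N$ in the count. Our aim is to find a substitute for the congruences. Write
\[ E(t)=\exp\big(\sqrt{\log t\log\log t}\big)=t^{o(1)}. \]
Throughout, $C$ denotes an absolute constant, not always the same.

\begin{theorem}\label{thm:main}
For every sufficiently large non-integer $\theta$ there are positive integers $b\le(\log\theta)^C$ and $r\le\theta E(\theta)^C$ with the following property. If each of $1,2,4,\dots,2^{b-1}$ occurs more than $2r$ times among $c_1,\dots,c_s\in\mathbb N$, then for all large $N$ the equation
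\[ c_1\lfloor x_1^\theta\rfloor+\cdots+c_s\lfloor x_s^\theta\rfloor=N \]
has $\gg N^{s/\theta-1-\theta^{-6}}$ solutions in positive integers.
\end{theorem}

One may thus take $s=\theta^{1+o(1)}$. The expected count is of order $N^{s/\theta-1}$, and $s\ge\theta$ is necessary. We deduce the theorem from a version of \eqref{eq:mv} for a large set of tuples.

\begin{theorem}\label{thm:general}
Let $\theta,b,r$ be as above, and put $\sigma(\mathbf x)=\sum_{0\le i<b}\sum_{1\le j\le r}2^ix_{ij}^\theta$. For large $X$ there is a set $\mathcal T$ of at least $X^{br-\theta^{-6}}$ integer points in $(X,2X]^{br}$ such that any unit interval contains $\sigma(\mathbf x)$ for at most $|\mathcal T|X^{-\theta+\theta^{-6}}$ points $\mathbf x\in\mathcal T$. In particular, for $\kappa\ge1$,
\[ \int_{-\kappa}^{\kappa}\Big|\sum_{\mathbf x\in\mathcal T}e(\alpha\sigma(\mathbf x))\Big|^2\d\alpha\ll\kappa|\mathcal T|^2X^{-\theta+\theta^{-6}}. \]
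\end{theorem}

For an explicit dense set of exponents, the coefficients can be absorbed into the variables.

\begin{corollary}\label{cor:dense}
If $\theta$ is sufficiently large and $2^{1/\theta}$ is rational, then
\[ R_{s,\theta}(N)\gg N^{s/\theta-1-\theta^{-6}}\qquad\text{for } s\ge\theta E(\theta)^C \text{ and all large } N. \]
\end{corollary}

For unweighted sums with an arbitrary exponent we prove the following.

\begin{theorem}\label{thm:values}
Let $\theta>3$ be a non-integer and $3\le s\le\theta$. For large $X$, the sums $\lfloor x_1^\theta\rfloor+\cdots+\lfloor x_s^\theta\rfloor$ with $X<x_i\le2X$ take at least $X^{s/E(s)^C}$ distinct values.
\end{theorem}

Here the exponent cannot exceed $s$, while Taylor expansion and Vinogradov's theorem give an exponent of order $\sqrt s$. Harrison \cite{Har} shows that for irrational $\theta$ the real sums $x_1^\theta+\cdots+x_s^\theta$ are almost all distinct up to permutation, but does not bound their spacing. For inequalities of integer degree with almost all real coefficients, very few variables suffice \cite{SWZ}. Our results involve no averaging over the coefficients or the exponent, and we know of no earlier subquadratic results of this kind for non-integer degree.

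We should be clear about what is not proved. We obtain neither \eqref{eq:mv} itself nor an asymptotic formula, and for general $\theta$ we cannot remove the coefficients from Theorem \ref{thm:main}.

The method is entropic. It draws on the Kaimanovich--Vershik inequality \cite{KV}, Tao's entropy sumset calculus \cite{Tao}, the use of sums, fibres and minimizers by Gowers, Green, Manners and Tao \cite{GGMT}, and Petridis's proof of Pl\"unnecke's inequality \cite{Pet}. It also uses Kaufman's projection argument \cite{Kau}, applied scale by scale as in Hochman and Shmerkin \cite{HS}, and a reduction procedure modelled on \cite{LLL}.

Section \ref{sec:prelim} develops these tools, Section \ref{sec:mv} proves the results above, and Section \ref{sec:conc} discusses the role of the coefficients. As usual, $e(\alpha)=e^{2\pi i\alpha}$ and $t_+=\max(t,0)$.

\section{Preliminary Lemmas}\label{sec:prelim}

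Fix a non-integer $\theta>3$ and an integer $W$ exceeding a large absolute constant, and put $\ell=\log W$. Let $B$ be an integer tending to infinity. Constants implicit in $O$, $\ll$ and $\asymp$ may now depend on $\theta$ and $W$.

By a \emph{variable} $P$ we mean a finitely valued real random variable of size $O(1)$, together with a second finitely valued random variable called its \emph{label}. Let $H_j(P)$ be the Shannon entropy, to base $B$, of $\lfloor B^jP\rfloor$ conditional on the label. The \emph{profile} of $P$ is the sequence
\[ p_j=H_j(P)-H_{j-1}(P)\in[0,1]\qquad(j\ge1), \]
and we always denote it by the matching lower case letter. A \emph{refinement} of $P$ is the same random variable with a new label that determines the old one. We write $P+Q$ for the sum of independent copies, carrying both labels, $P^{[n]}$ for the sum of $n$ independent copies, and $\lambda P$ for the dilate by $\lambda$. The letters $F$ and $G$ are exceptions: they denote jointly distributed variables with a common label, and their sums are actual sums.

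Each argument takes place at some \emph{depth} $w\le W$. We then write $H=H_w$, and joint and conditional entropies refer to discretizations at this depth. Suppose each member of one list of random variables is a bounded linear combination of the members of a second. Then the discretization of the second list determines that of the first up to $O(1)$ choices. Hence the usual entropy identities hold with errors $o(1)$, uniformly in the distributions. \emph{We suppress these errors.} This is harmless, because the number of steps in each argument, and the margin in each contradiction, are bounded independently of $B$.

With this convention $H_w(P)=p_1+\cdots+p_w$. Since conditioning reduces entropy, refining a variable does not increase its profile, and the profile of $P+Q$ dominates those of $P$ and $Q$. If $|\beta|\asymp B^{-i}$, the profile of $\beta P$ is that of $P$ shifted $i$ places to the right. Put
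\[ \partial(P;Q)=H(P+Q)-H(P),\qquad d_\lambda(P)=\partial(P;\lambda P),\qquad d=d_1. \]
Let $P\wedge Q$ be the refinement of $P$ obtained by adding to its label the label of $Q$ and the discretization of $P+Q$.

\begin{lemma}\label{lem:calc}
Let $|\lambda|\asymp1$.
\begin{enumerate}
\item[(a)] One has $0\le\partial(P+R;Q)\le\partial(P;Q)\le H(Q)$, and refining $Q$ does not increase $\partial(P;Q)$. Moreover $d_{-1}(P)\le2d(P)$, and
\[ \partial(P;Q+R)\le\partial(P;Q)+\partial(P;R),\qquad \partial(P^{[n]};P)\le H(P^{[n]})/n. \]
\item[(b)] $\partial(P_1+\cdots+P_n;F_1+\cdots+F_n)\le\sum_i\partial(P_i;F_i)$.
\item[(c)] $H(P+Q)+H(P\wedge Q)=H(P)+H(Q)$, and
\[ d_\lambda(P+Q)+d_\lambda(P\wedge Q)\le d_\lambda(P)+d_\lambda(Q). \]
\item[(d)] $H(Z+P+Q)+H(Z+(P\wedge Q))\le H(Z+P)+H(Z+Q)+3d(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on all labels. The quantity $\partial(P;Q)$ is the mutual information $I(Q;P+Q)$, so the first assertions of (a) follow from data processing and conditioning. They imply the subadditivity in (a), and also that $H(P^{[n]})$ is concave in $n$. For independent copies $P_i$ of $P$,
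\[ H(P_1+P_3,P_2+P_3)\ge H(P_1-P_2)+H(P_3), \]
which gives $d_{-1}\le2d$. For (b), the information that $\sum_i(P_i+F_i)$ carries about $(F_i)_i$ is at most that carried by the list $(P_i+F_i)_i$. The latter is at most $\sum_i(H(P_i+F_i)-H(P_i))$.

The first part of (c) is the chain rule. Apply it to $P_1+\lambda P_2$ and $Q_1+\lambda Q_2$, and strengthen the conditioning on their sum to conditioning on both $P_1+Q_1$ and $P_2+Q_2$. Subtracting the first part then gives the second.

For (d), take $F=Z+P$ and $G=Z-Q$ with the same copy of $Z$. Then $H(F,G)=H(P+Q)+H(Z+(P\wedge Q))$. With a fresh copy $Q'$ of $Q$,
\begin{align*}
I(F;G)\ge I(F+Q';G)&\ge H(Z+P+Q)-H(P+Q+Q')\\
&\ge H(Z+P+Q)-H(P+Q)-d(Q).
\end{align*}
Also $H(G)\le H(Z+Q'-Q)\le H(Z+Q)+2d(Q)$ by (a). Now use $H(F,G)+I(F;G)=H(F)+H(G)$.
\end{proof}

For a value $\omega$ of the label of $P$, let $P_\omega$ be $P$ conditioned on that value, and put $\bar d(P)=\mathbb E_\omega d(P_\omega)$.

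\begin{lemma}\label{lem:bsg}
Suppose that $H(F)=h$, that $H(G)$ and $H(F+G)$ are at most $h+\eta$, and that $H(G\mid F)\ge h-\eta$. Then $F$ has a refinement $P_0$ with $H(P_0)\ge h-2\eta$ and $\bar d(P_0)\le9\eta$.
\end{lemma}

\begin{proof}
Add the discretization of $F+G$ to the label, so that $H(P_0)=H(F,G)-H(F+G)\ge h-2\eta$. The entropic Balog--Szemer\'edi--Gowers lemma \cite[Lemma A.2]{GGMT}, applied to the discretizations, states that
\[ \bar d(P_0)\le3I(F;G)+2H(F+G)-H(F)-H(G). \]
Here $I(F;G)\le2\eta$ and $H(G)\ge h-\eta$.
\end{proof}

The next lemma controls a sum of $2^n$ dilates at a cost only polynomial in $n$.

\begin{lemma}\label{lem:growth}
Suppose that $|\lambda_i|\asymp1$ and $d_{\lambda_i}(P)\le\delta$ for $1\le i\le n$. Then $P$ has a refinement $Q$ such that the variables $R_0=Q$, $R_k=R_{k-1}+\lambda_kR_{k-1}$ satisfy
\[ H(P)-H(Q)\le n^2\delta,\qquad H(R_n)-H(Q)\le2n^2\delta. \]
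\end{lemma}

\begin{proof}
Put $D=\sum_id_{\lambda_i}$ and $\Psi=D-H/n$. Choose a refinement $Q$ of $P$ that minimizes $\Psi$ to within $o(1)$. Comparing $Q$ with $P$ gives
\[ D(Q)+(H(P)-H(Q))/n\le n\delta, \]
and hence the first assertion. For any $R$ and any $|\lambda|\asymp1$, Lemma \ref{lem:calc}(c) gives
\[ \Psi(R+\lambda Q)+\Psi((\lambda Q)\wedge R)\le\Psi(R)+\Psi(Q). \]
Now $(\lambda Q)\wedge R$ is a dilate of a refinement of $P$, so minimality yields $\Psi(R+\lambda Q)\le\Psi(R)$. Each $R_k$ is a sum of independent dilates of $Q$, and so $\Psi(R_k)\le\Psi(Q)$. Writing $a_k=H(R_k)-H(Q)$, we obtain
\[ a_{k+1}-a_k\le D(R_k)\le n\delta+a_k/n. \]
Therefore $a_n\le n^2\delta((1+1/n)^n-1)\le2n^2\delta$.
\end{proof}

We now use the hypothesis $\theta\notin\mathbb Z$, in a pigeonhole argument of Prouhet--Tarry--Escott type.

\begin{lemma}\label{lem:tiny}
Let $D$ be a large integer and $n_0=\lceil4\log_2D\rceil$. For $S\subseteq\{1,\dots,n_0\}$ put $f_S(z)=\prod_{l\in S}(1+lz)^\theta$. Some combination $f=\sum_Sc_Sf_S$ with $c_S\in\{0,\pm1\}$ vanishes at $z=0$ to a finite order $D'\ge D$.
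\end{lemma}

\begin{proof}
For $j<D$, the derivative $f_S^{(j)}(0)$ is a polynomial in $\theta$ of degree at most $j$. Its coefficients are integers of size at most $(n_0(n_0+j))^j\le D^{2D}$. Summing the resulting vectors of coefficients over a family of sets $S$ gives at most $(3\cdot2^{n_0}D^{2D})^{D^2}<2^{2^{n_0}}$ possible results. So two different families have the same sum, and we let $f$ be their difference.

Continuation around $z=-1/l$ multiplies $f_S$ by $e(\theta)\ne1$ if $l\in S$, and fixes it otherwise. The $f_S$ are therefore linearly independent, and $f$ does not vanish identically.
\end{proof}

Take $D=W^{32}$. For $1\le2^k\le W$ and $1\le l\le n_0$, put
\[ M_k=\lceil B^{2^k/D'}\rceil,\qquad\lambda_{k,l}=(1+l/M_k)^\theta. \]
We call the $\lambda_{k,l}$ the \emph{generators}. Their number is $n_1\le C\ell^2$. Since $|f(1/M_k)|\asymp B^{-2^k}$, binary expansion gives, for each $0\le i<W$, a number
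\begin{equation}\label{eq:beta}
\beta_i=\sum_Sc_{i,S}\lambda_S,\qquad c_{i,S}\in\{0,\pm1\},\qquad|\beta_i|\asymp B^{-i}.
\end{equation}
Here $S$ runs over sets of indices $(k,l)$, and $\lambda_S$ is the corresponding product of generators.

\begin{lemma}\label{lem:mono}
Suppose that $d_\lambda(P)\le\delta$ for $\lambda=\pm1$ and for every generator $\lambda$. Then there is a non-decreasing sequence $\pi_j\in[0,1]$ with
\[ \sum_{j\le w}|p_j-\pi_j|\le\ell^5\delta+W^{-12}. \]
\end{lemma}

\begin{proof}
Put $t=2^{n_1}W^{14}$. Apply Lemma \ref{lem:growth} to the list consisting of the generators, the number $-1$, and $\lceil\log_2(Wt)\rceil$ copies of $1$. Then $n\le C\ell^2$, and $R_n$ contains at least $Wt$ independent copies of $\pm\lambda_SQ$ for each sign and each $S$.

Let $Q^*=\sum_{i<w}\beta_iQ$, a sum of independent dilates. By \eqref{eq:beta}, it is a dependent sum of at most $W2^{n_1}$ terms of the shape $\pm\lambda_SQ$. Assign to each term its own block $\pm\lambda_SQ^{[t]}$ of $R_n$. Lemma \ref{lem:calc}(a),(b) gives
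\[ \partial(R_n;Q^*)\le W2^{n_1}\cdot W/t=W^{-12}, \]
so $H(Q^*)\le H(Q)+2n^2\delta+W^{-12}$. The profile of $Q^*$ dominates $\pi_j=\max_{i\le j}q_i$, and hence
\[ \sum_j(\pi_j-q_j)\le2n^2\delta+W^{-12},\qquad\sum_j(p_j-q_j)\le n^2\delta. \]
All terms in these two sums are non-negative, and the lemma follows.
\end{proof}

\begin{definition}
A variable $Z$ is \emph{balanced} if $|H(\lambda Z+P)-H(Z+P)|\le W^{-11}$ for every generator $\lambda$, every variable $P$ and every depth.
\end{definition}

Put $A=W^{20}$, choose $a_{k,l}\in\{0,\dots,A-1\}$ uniformly and independently, and set
\[ m=\prod_{k,l}(M_k+l)^{a_{k,l}}M_k^{A-a_{k,l}},\qquad m_0=\prod_{k,l}M_k^A,\qquad\xi=(m/m_0)^\theta=\prod_{k,l}\lambda_{k,l}^{a_{k,l}}. \]
Then $m_0\le m\le(1+o(1))m_0$ and $m_0\le B^{W^{-9}}$. For a generator $\lambda$, the laws of $\xi$ and $\lambda\xi$ differ by at most $1/A$ in total variation. Suppose that $Z$ is a sum of at most $W^3$ terms, each with its own independent factor $\xi$ not recorded in the label. Then $Z$ and $\lambda Z$ can be coupled to agree outside an event of probability $W^{-17}$. Their difference has entropy at most $W^{-16}$, so $Z$ is balanced.

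The following lemma turns small doubling into near-invariance under the generators, and hence into a monotone profile.

\begin{lemma}\label{lem:core}
Let $Z$ be balanced, and make one of the following two choices:
\[ \text{\rm(I)}\ \ u(P)=H(P),\ \ \eta(P)=\partial(Z;P);\qquad\text{\rm(II)}\ \ u(P)=w-H(P),\ \ \eta(P)=\partial(P;Z). \]
Suppose that $u_0=u(P_0)\ge W^{-9}$, and that $\eta(P_0)$ and $\bar d(P_0)$ are at most $\ell^{-16}u_0$. Then there are a variable $P$ and a non-decreasing sequence $\pi_j\in[0,1]$ such that $u=u(P)$ satisfies
\[ u\ge u_0/2,\qquad\eta(P)\le u/100,\qquad\sum_{j\le w}|p_j-\pi_j|\le u/100. \]
\end{lemma}

\begin{proof}
Put $\phi(t)=|t|^{1+1/\ell}/1000$, so that $t/C\le\phi(t)\le t/100$ for $W^{-10}\le t\le W$. Define
\[ \Phi(P)=\eta(P)+\ell^{15}d(P)-\phi(u(P)). \]
By Jensen's inequality, conditioning $P_0$ on a suitable value of its label gives a variable with $\Phi\le-\frac23\phi(u_0)$. Any variable can be moved into $[0,1]$ by recording its integer part in the label and subtracting it, and this changes $\Phi$ by $o(1)$. Choose $P$ with values in $[0,1]$ that minimizes $\Phi$ to within $o(1)$. Since $\eta,d\ge0$, we have $u\ge u_0/2$, $\eta(P)\le u/100$ and $d(P)\le\ell^{-15}u$.

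Let $\lambda$ be a generator, $Q=\lambda P$ and $t=d_\lambda(P)$. In both cases $0\le t\le u$, and $u(P+Q)$ and $u(P\wedge Q)$ are $u+t$ and $u-t$ in some order. Since $Z$ is balanced, $\Phi(Q)\le\Phi(P)+W^{-11}$. Minimality and Lemma \ref{lem:calc}(c),(d) now give
\begin{align*}
2\Phi(P)&\le\Phi(P+Q)+\Phi(P\wedge Q)\\
&\le2\Phi(P)+3d(P)+W^{-11}-\big(\phi(u+t)+\phi(u-t)-2\phi(u)\big).
\end{align*}
The bracket is at least $t^2\phi''(2u)\ge t^2/(C\ell u)$. Hence $t^2\le C\ell^{-14}u^2$, and so $t\le\ell^{-6}u$. The same bound holds for $d_{\pm1}(P)$. Now apply Lemma \ref{lem:mono}.
\end{proof}

Let $Y\asymp B^2$, and let $\rho=(y/Y)^\theta$, where $y$ is a uniformly random integer in $(Y,1.1Y]$. We write $\rho Q$ for the product of $Q$ with an independent copy of $\rho$, and $\urho Q$ for the refinement whose label records $\rho$.

\begin{lemma}\label{lem:proj}
One has $\partial(P;\urho Q)\ge\frac12\sum_{j=2}^w(1-p_j)q_{j-1}$.
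\end{lemma}

\begin{proof}
Let $R=P+\urho Q$. Since $r_j\ge p_j$, it suffices to prove that
\[ r_{j-1}+r_j\ge p_{j-1}+p_j+(1-p_j)q_{j-1} \]
and then sum over $j$. Condition on the labels of $P$ and $Q$ and on $\lfloor B^{j-2}P\rfloor$ and $\lfloor B^{j-2}Q\rfloor$, and rescale. The conditionings of $P$ and $Q$ are independent. On averaging over them, we are reduced to showing that independent $U,V\in[0,1)$ satisfy
\begin{equation}\label{eq:local}
H_2(U+\urho V)\ge H_2(U)+\big(1-H_2(U)+H_1(U)\big)H_1(V).
\end{equation}

Let $B^{-i_k}$ be the probability of the $B$-adic interval of length $B^{-k}$ containing $U$. Define $B^{-i'}$ likewise for $V$, with length $B^{-1}$. Take independent copies $U',V'$, and let $\Pi$ be the probability, given $U$ and $V$, that $|U-U'+\rho(V-V')|\le B^{-2}$. By Jensen's inequality the left side of \eqref{eq:local} is at least $-\mathbb E\log_B\Pi$.

Split dyadically according to $|V-V'|$. As $\rho$ lies in a given interval of length $\tau\gg B^{-2}$ with probability $O(\tau)$, we find that
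\[ \Pi\ll\sum_tB^{-2}t^{-1}\,\mathbb P(|U'-U|\le O(t)\mid U)\;\mathbb P(|V'-V|\le t\mid V), \]
where $t$ runs dyadically from $B^{-2}$ to $2$. For $t\ge B^{-k}$, summing over intervals shows that the ratio of $t^{-1}\mathbb P(|U'-U|\le O(t)\mid U)$ to $B^{k-i_k}$ has expectation $O(1)$. So does the ratio of $\mathbb P(|V'-V|\le B^{-1}\mid V)$ to $B^{-i'}$. Use $k=1$ for $t\ge B^{-1}$ and $k=2$ otherwise. This gives
\[ \Pi\le\Xi\,B^{-\min(1+i_1,\,i_2+i')},\qquad\mathbb E\,\Xi\ll\log B. \]
Thus the left side of \eqref{eq:local} is at least $\mathbb Ei_2+\mathbb E\min(a,i')$, where $a=1-i_2+i_1$. The quantities $a$ and $i'$ are independent, and each lies in $[0,1]$ up to an error of mean $o(1)$. Hence $\mathbb E\min(a,i')\ge\mathbb Ea\,\mathbb Ei'$, which is \eqref{eq:local}.
\end{proof}

\section{Mean Value Estimates}\label{sec:mv}

We first describe the plan. If a sum of powers has much less entropy than its summands together, then conditioning on a few integer linear forms produces a variable of small doubling. By Lemma \ref{lem:core}, the sum must then carry entropy at fine scales, and random dilations amplify this to a fixed proportion of the maximum. A second argument of the same type, applied to the missing entropy, brings us almost to the maximum. The powers of two arise from the binary expansions of the coefficients of the linear forms.

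Let $L$ be the least power of $2$ exceeding $E(W)$. Note that $\log_2L\le\ell$, and that $L$ exceeds any fixed power of $\ell$ when $W$ is large. Using independent factors and trivial labels, define
\[ V_1=\rho\xi,\qquad V_2=\rho V_1,\qquad V_3=\rho V_2,\qquad T_k(b)=V_k+2V_k+\cdots+2^{b-1}V_k. \]
Each $V_k$ has $H_w(V_k)\ge\min(w,2)$. Put $J=\lceil\ell^{18}\rceil$ and $b_1=\lceil2J\ell\rceil$.

\begin{lemma}\label{lem:deep}
For each depth $2\le w\le W$ there are a positive integer $s_0$, a number $u\ge s_0L^{-C}$ and a non-decreasing sequence $\pi_j\ge0$ such that the profile of $Z=T_1(b_1)^{[s_0]}$ satisfies
\[ \sum_{j\le w}\pi_j\ge0.99u,\qquad\sum_{j\le w}(\pi_j-z_j)_+\le u/50. \]
\end{lemma}

\begin{proof}
Put $\Lambda=8Jb_1\ell^{17}$. Let $k\ge0$ be least such that $U=V_1^{[L^k]}$ satisfies
\begin{equation}\label{eq:drop}
H(U^{[L]})\le Lh_0/\Lambda,\qquad\text{where }h_0=H(U).
\end{equation}
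Such a $k$ exists, and $(L/\Lambda)^k\le h_0\le W$. Hence $k\le2\ell/\log L$ and $\Lambda^k\le L^C$. With $s_0=L^{k+1}$ we therefore have $h_0\ge s_0L^{-C}$ and $s_0\le WL^C$. In particular $Z=\sum_{i<b_1}2^iU^{[L]}$ is balanced.

For $0\le i\le\log_2L$, let $\mathbf U$ be a list of $n=2^i$ independent copies of $U$. Call $i$ \emph{good} if there are $J$ linear forms in $\mathbf U$, with integer coefficients in $[0,(J2^J)^i]$, given which $\mathbf U$ has entropy at most $inh_0/(2\ell)$. Clearly $0$ is good. All coefficients are less than $2^{b_1}$, so by binary expansion and \eqref{eq:drop} any $J$ of these forms have joint entropy at most $Jb_1Lh_0/\Lambda\le Lh_0/8$. Thus $\log_2L$ is not good.

Let $i$ be the least index that is not good. Applying the goodness of $i-1$ to the two halves of $\mathbf U$ gives forms $G_1,\dots,G_{2J}$ with
\[ H(\mathbf U\mid G_1,\dots,G_{2J})\le(i-1)nh_0/(2\ell). \]
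For $j=1,\dots,J$ in turn, choose $F_j=\sum_la_lG_l$, with integers $0\le a_l\le2^{J-j}$, so as to maximize $h_j=H(F_j\mid F_1,\dots,F_{j-1})$. Then $nh_0\ge h_1\ge\cdots\ge h_J$. Since $i$ is not good,
\[ H(G_1,\dots,G_{2J}\mid F_1,\dots,F_J)\ge nh_0/(2\ell), \]
and comparing $F_J$ with the single forms $G_l$ gives $h_J\ge nh_0/(4J\ell)$. Consequently $h_j\le(1+\ell^{-17})h_{j+2}$ for some $j\le J-2$.

Give $F=F_{j+1}$ and $G=F_{j+2}$ the discretizations of $F_1,\dots,F_j$ as label. The form $G$ was a candidate at step $j+1$, and $F+G$ was a candidate at step $j$. So
\[ H(F)=h_{j+1},\qquad H(G)\le h_{j+1},\qquad H(F+G)\le h_j,\qquad H(G\mid F)=h_{j+2}. \]
Lemma \ref{lem:bsg} gives a refinement $P_0$ of $F$ with $H(P_0)\ge nh_0/(8J\ell)$ and $\bar d(P_0)\le\ell^{-16}H(P_0)$. Expand the coefficients of $F$ in binary. By Lemma \ref{lem:calc}(a),(b) and \eqref{eq:drop},
\[ \partial(Z;P_0)\le b_1n\,\partial(U^{[L]};U)\le b_1nh_0/\Lambda\le\ell^{-16}H(P_0). \]
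Case (I) of Lemma \ref{lem:core} now supplies $P$, $\pi$ and $u\ge s_0L^{-C}$. The profile of $Z+P$ dominates $\max(z_j,p_j)$, so $\sum_j(p_j-z_j)_+\le\partial(Z;P)\le u/100$. Both assertions follow.
\end{proof}

\begin{lemma}\label{lem:tenth}
There is an integer $s_1\in[W,WL^C]$, depending only on $W$, such that $Q=T_2(b_1)^{[s_1]}$ satisfies $H_w(Q)\ge w/10$ for $1\le w\le W$.
\end{lemma}

\begin{proof}
Suppose that $H_w(Q)<w/10$, so that $w\ge20$. Choose an integer $0\le v\le w$ maximizing $v/2-H_v(Q)$. Then $v\ge16$, and $1-q_j$ has average at least $1/2$ on every range $i<j\le v$.

Apply Lemma \ref{lem:deep} at depth $v-1$. The sequence $\pi$ is a non-negative combination of indicator functions of final segments, so
\[ \sum_{j<v}(1-q_{j+1})z_j\ge\frac12\sum_{j<v}\pi_j-\frac u{50}\ge\frac{2u}5. \]
By Lemma \ref{lem:proj} at depth $v$, it follows that $\partial(Q;\urho Z)\ge u/5\ge s_0L^{-C}$.

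On the other hand, given $\rho$, the variable $\urho Z$ is a sum of $s_0b_1$ independent terms $2^i\rho V_1$. Lemma \ref{lem:calc}(a) gives
\[ \partial(Q;\urho Z)\le s_0\sum_{i<b_1}\partial(Q;2^iV_2)\le s_0b_1\,\partial(V_2^{[s_1]};V_2)\le s_0b_1W/s_1. \]
This is a contradiction if $s_1/W$ is a sufficiently large fixed power of $L$.
\end{proof}

From now on $Q$ is this variable and $Z=\urho Q$, which is balanced. Put $K=\lceil12J^3\ell\rceil$.

\begin{lemma}\label{lem:full}
There are integers $0\le a_i\le2^K$ with $H_W(a_1Z+\cdots+a_KZ)\ge W-W^{-9}$.
\end{lemma}

\begin{proof}
Suppose not, and work at depth $W$. We construct forms $F_1,\dots,F_J$ in independent copies of $Z$, conditioning throughout on the labels of these copies. Put $D_j=jW-H(F_1,\dots,F_j)$ and $D_0=0$. Start with all $F_j=0$. For $j<J$, a \emph{move at $j$} is one of the following:
\begin{itemize}
\item add a fresh copy of $Z$ to $F_j$;
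\item replace $(F_j,F_{j+1})$ by $(F_{j+1},F_j)$;
\item replace $(F_j,F_{j+1})$ by $(F_j+F_{j+1},F_j)$.
\end{itemize}
No move at $j$ increases $D_i$ for $i\ne j$. For as long as possible, make a move at some $j$ that multiplies $D_j$ by at most $1-J^{-2}$.

During the first $K$ moves, the forms involve at most $K$ copies of $Z$, with coefficients in $[0,2^K]$. So by our supposition $W^{-9}\le D_1\le D_j\le JW$. Each move lowers $\sum_{j<J}\log D_j$ by at least $J^{-2}$, and the process therefore stops within $11J^3\ell<K$ moves.

At the end, put $\Delta_j=D_j-D_{j-1}=W-H(F_j\mid F_1,\dots,F_{j-1})$, and let $\gamma=\ell^{-16}/9$. We have $\Delta_1\ge W^{-9}$, $\Delta_J\le W$ and $(1+\gamma)^{J-1}>W^{11}$. Hence there is a least $j<J$ with $\Delta_{j+1}\le(1+\gamma)\Delta_j$. For this $j$ we have $\Delta_j\ge W^{-9}$ and $D_j\le J\Delta_j$.

Add the discretizations of $F_1,\dots,F_{j-1}$ to the label of $F=F_j$ and $G=F_{j+1}$, and put $h=H(F)=W-\Delta_j$. No move is available, so each of $H(F+Z)$, $H(G)$ and $H(F+G)$ is at most $h+J^{-2}D_j\le h+\gamma\Delta_j$. Also $H(G\mid F)\ge h-\gamma\Delta_j$. Lemma \ref{lem:bsg} gives a refinement $P_0$ of $F$ with
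\[ W-H(P_0)\ge\Delta_j,\qquad\bar d(P_0)\le9\gamma\Delta_j,\qquad\partial(P_0;Z)\le H(F+Z)-H(P_0)\le3\gamma\Delta_j. \]

Case (II) of Lemma \ref{lem:core} now supplies $P$, $\pi$ and $u=W-H(P)$, with $\partial(P;Z)\le u/100$. The sequence $\delta_i=1-\pi_i$ is non-negative and non-increasing, with sum at least $0.99u$. Since $z_1=1$, we have $1-p_1\le\partial(P;Z)$, and so $\delta_1\le u/50$. Lemma \ref{lem:tenth} and partial summation give
\[ \sum_{i=2}^W\delta_iq_{i-1}\ge\frac1{10}\sum_{i=2}^W\delta_i\ge0.097u. \]
Lemma \ref{lem:proj} then yields $\partial(P;Z)\ge\frac12(0.097-0.01)u>u/100$, a contradiction.
\end{proof}

The coefficients $a_i$ may depend on $B$. We next replace them by a fixed pattern, and at the same time make all the summands independent.

\begin{lemma}\label{lem:fixed}
Let $b=b_1+K$ and $T=T_3(b)$. There is an integer $r\le WL^C$, depending only on $W$, with $H_W(T^{[r]})\ge W-W^{-8}$.
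\end{lemma}

\begin{proof}
Put $\Delta(s)=W-H_W(T^{[s]})$. By concavity, for $i<b$,
\[ \partial(T^{[2s]};2^iV_3)\le\partial(T^{[2s]};T)\le\Delta(s)/s. \]
Binary expansion and Lemma \ref{lem:calc}(b) therefore give $\partial(T^{[2bs]};cV_3)\le b\Delta(s)/s$ for every integer $0\le c<2^b$. Given its label, the sum in Lemma \ref{lem:full} consists of $n=Kb_1s_1$ independent terms $c\rho V_2$ with $0\le c<2^b$. Adding this sum to $T^{[2bs]}$ and using Lemma \ref{lem:calc}(a), we obtain
\[ \Delta(2bs)\le W^{-9}+nb\Delta(s)/s. \]
Thus $r_k=(2b)^knb$ satisfies $\Delta(r_{k+1})\le W^{-9}+(2b)^{-k}\Delta(r_k)$, and so
\[ \Delta(r_{k+1})\le2W^{-9}+W(2b)^{-k(k+1)/2}\qquad(k\ge1). \]
Take $k=\lceil\sqrt{20\ell/\log(2b)}\,\rceil$ and $r=r_{k+1}$. As $b\le\ell^C$, we have $r\le WL^C$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:general} and \ref{thm:values}]
For Theorem \ref{thm:general}, take $W=\lceil7\theta\rceil$, with $b$ and $r$ as in Lemma \ref{lem:fixed}. Increasing $B$ by $1$ multiplies $m_0$ by $1+o(1)$. So for large $X$ we may choose $B$ such that $Y=(X/m_0)^{1/3}\asymp B^2$, and then $X^{1/7}\le B\le X$.

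We have $V_3=(x/X)^\theta$, where $x=my_1y_2y_3\in(X,2X]$ is a random integer. Hence $T^{[r]}=\sigma(\mathbf x)/X^\theta$ for a random point $\mathbf x$. By the divisor bound, every attainable $\mathbf x$ has probability $Y^{-3br}X^{o(1)}$.

Let $B^{-\iota}$ be the probability of the $B$-adic interval of length $B^{-W}$ containing $T^{[r]}$. There are $O(B^W)$ such intervals, so $\mathbb E(\iota-W)_+=o(1)$. Lemma \ref{lem:fixed} then gives $\mathbb E(W-\iota)_+\le W^{-8}+o(1)$. Let $\mathcal T$ be the set of attainable $\mathbf x$ with $\iota\ge W-3W^{-8}$. By Markov's inequality it has probability at least $1/2$. Since $br\le W^2$ and $m_0\le X^{W^{-9}}$,
\[ |\mathcal T|=Y^{3br}X^{o(1)}\ge X^{br-\theta^{-6}}. \]
As $B^W\ge X^\theta$, a unit interval of values of $\sigma$ corresponds to $O(B^WX^{-\theta})$ of our intervals. It therefore accounts for at most $|\mathcal T|X^{-\theta+3W^{-8}+o(1)}$ points of $\mathcal T$, as required. Majorizing by a Fej\'er kernel shows that the integral in the theorem is $O(\kappa)$ times the number of pairs with $|\sigma(\mathbf x)-\sigma(\mathbf x')|\le1$. This proves the mean value estimate.

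For Theorem \ref{thm:values} we may suppose that $s$ is large, since otherwise varying $x_1$ suffices. Take $W=s$, and choose $B$ with $Y=(X/m_0)^{1/2}\asymp B^2$, so that $X^{1/5}\le B\le X$. By Lemma \ref{lem:tenth} and subadditivity, $H_W(V_2^{[s_1]})\ge W/(10b_1)$. Concavity then gives $H_W(V_2^{[s]})\ge sL^{-C}$. Now $V_2=(x/X)^\theta$ with $x\in(X,2X]$ an integer, and $B^{-W}\ge X^{-\theta}$. So the sums $x_1^\theta+\cdots+x_s^\theta$ meet $\gg B^{sL^{-C}}$ intervals $[n,n+1)$. Taking integer parts moves each sum by at most $s$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:dense}]
Surplus variables may be fixed arbitrarily below a small multiple of $N^{1/\theta}$. We may thus suppose that $s=2br+1$, that each $2^i$ occurs $2r$ times, and that there is one further coefficient $1$.

Put $X=\frac35N^{1/\theta}$, and take $\mathcal T$ from Theorem \ref{thm:general} with $X$ replaced by a small constant multiple of $X$. Let $\nu(a)$ be the proportion of $\mathbf x\in\mathcal T$ with $\sum_{i,j}2^i\lfloor x_{ij}^\theta\rfloor=a$. Then $\nu$ is supported in $[0,N/4]$, and $\nu(a)\ll X^{-\theta+\theta^{-6}}$. Fix a non-zero smooth function $\psi:\mathbb R\to[0,1]$ supported in $(0,1)$. The number of solutions is at least $|\mathcal T|^2\mathcal I$, where
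\begin{align*}
\mathcal I&=\sum_{a,a'}\nu(a)\nu(a')\sum_{X<x\le2X}\psi(x^\theta+a+a'-N)\\
&=\int_{\mathbb R}\hat\psi(\alpha)g(\alpha)\Big(\sum_a\nu(a)e(\alpha a)\Big)^2e(-\alpha N)\d\alpha.
\end{align*}
If we replace $g$ by $v(\alpha)=\int_X^{2X}e(\alpha t^\theta)\d t$, this expression becomes $\gg X^{1-\theta}$, because $N/2\le N-a-a'\le N$. We claim that
\begin{equation}\label{eq:weyl}
g(\alpha)-v(\alpha)\ll X^{1-1/(4\theta^2)}\qquad(|\alpha|\le X).
\end{equation}

For $|\alpha|X^\theta\le X^{1/2}$ the difference is $O(X^{1/2})$ by Euler summation. Otherwise $v(\alpha)\ll X^{1/2}$, and we estimate $g$ by Heath-Brown's theorem \cite[Theorem 1]{HB}. This states that if $k\ge3$ and the phase has a continuous $k$th derivative of size $\asymp\mu$ on $[X,2X]$, then the sum is
\[ \ll X^{1+\epsilon}\big(\mu^{1/(k(k-1))}+X^{-1/(k(k-1))}+X^{-2/(k(k-1))}\mu^{-2/(k^2(k-1))}\big). \]
Take $k=\lceil\log_X(|\alpha|X^\theta)\rceil+2\le\theta+4$ and $\mu=|\alpha|X^{\theta-k}$. Then $X^{-3}\le\mu\le X^{-2}$, and $\mu\ge X^{-5/2}$ if $k=3$. So $g(\alpha)\ll X^{1+\epsilon-1/(3k(k-1))}$, which proves \eqref{eq:weyl}.

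By \eqref{eq:weyl}, Parseval's identity on unit intervals and the rapid decay of $\hat\psi$, the replacement of $g$ by $v$ costs
\[ \ll X^{1-1/(4\theta^2)}\sum_a\nu(a)^2+X^{-\theta}=o(X^{1-\theta}). \]
There are therefore $\gg X^{s-\theta-2\theta^{-6}}$ solutions, and Theorem \ref{thm:main} follows.

Finally, suppose that $2^{1/\theta}=p/q$ with $p,q\in\mathbb N$. Then $\theta$ is not an integer, and the integers $x_{ij}'=p^iq^{b-i}x_{ij}$ satisfy $\sum_{i,j}(x_{ij}')^\theta=q^{b\theta}\sigma(\mathbf x)$. The same argument, with $\nu$ the distribution of $\sum_{i,j}\lfloor(x_{ij}')^\theta\rfloor$, proves Corollary \ref{cor:dense}.
\end{proof}

\section{Concluding Remarks}\label{sec:conc}

The loss $N^{-\theta^{-6}}$ comes from requiring the variables to have a factor $m$ of a special shape. Taking $D$ to be a larger power of $W$ replaces $6$ in Theorem \ref{thm:main} by any fixed number, at the cost of enlarging $C$. Our argument cannot remove the loss altogether.

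The coefficients are a more serious matter. They appear because Lemmas \ref{lem:deep} and \ref{lem:full} add together linear forms in the same variables. There is also a heuristic reason to expect difficulty without them. Suppose that the normalized powers were very well approximated by algebraic numbers with bounded conjugates, in one field of degree about $\theta\log X/\log\theta$. Such a configuration resembles those used in \cite{BSSZ} against the sum-product conjecture. Adding more terms would then raise the entropy only logarithmically, whereas a large integer dilation would raise it quickly. We do not know how to rule this out, but we see no reason for it to occur.

\begin{conjecture}
For every $\epsilon>0$ and every sufficiently large non-integer $\theta$, one has $R_{s,\theta}(N)\gg N^{s/\theta-1}$ for all large $N$ whenever $s\ge\theta^{1+\epsilon}$.
\end{conjecture}

Theorem \ref{thm:values} and Corollary \ref{cor:dense} give evidence for this. A subquadratic bound in \eqref{eq:mv} itself seems to need a further idea, since it must also control variables with no small factors.

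\end{document}
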